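# The optimal exponent for P-stability of fully graphic bipartite and directed regions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Erdős, Lippner, Nevo and Soukup proved that the perturbation ratio is at most $(nm)^5$ on every fully graphic bipartite or directed degree sequence region with class sizes $n,m$. We prove the bound $O((nm)^3)$ and show that the exponent 3 is optimal. We also weaken the hypothesis. If every sequence in the region is within $k$ edges of being graphic, the ratio is at most $(nm)^6e^{16\sqrt k}$. Hence P-stability persists for $k=O(\log^2(n+m))$, and we show that this range cannot be enlarged.

## 1. Introduction

Let $U$ be a set of $n$ *rows* and $W$ a set of $m$ *columns*. Let $F\subseteq U\times W$ be a matching of $f$ forbidden pairs. A *graph* is a simple bipartite graph on $U\cup W$ with no edge in $F$. Ordinary bipartite graphs are the case $F=\emptyset$. Loopless digraphs are encoded by letting $F$ pair the out-copy and the in-copy of each vertex.

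Write $x(X)=\sum_{v\in X}x_v$ and $y_+=\max(y,0)$. A *region* $\mathcal D$ is the set, assumed nonempty, of all integer vectors $d$ with
$$\gamma_2\le d_u\le\gamma_1\ \ (u\in U),\qquad \delta_2\le d_w\le\delta_1\ \ (w\in W),\qquad d(U)=d(W)=\Sigma ,$$
where the parameters are nonnegative integers. Let $N(d)$ be the number of graphs with degree sequence $d$. The sequence $d$ is *graphic* if $N(d)>0$, and its *perturbation ratio* is then
$$\partial^{++}(d)=\sum_{p\in U,\ q\in W}\frac{N(d+e_p+e_q)}{N(d)} .$$
A family of sequences is *P-stable* if $\partial^{++}$ is bounded on its graphic members by a polynomial in $n+m$. A region is *fully graphic* if all its members are graphic.

**Previous results.** P-stability was introduced by Jerrum and Sinclair [4], and it implies rapid mixing of the switch chain [6]. To my knowledge, the best previous bound in our setting is the main theorem of Erdős, Lippner, Nevo and Soukup [1, Theorem 4.1]:

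> If $\mathcal D$ is fully graphic, then $\partial^{++}(d)\le (nm)^5$ for all $d\in\mathcal D$.

Analogues for simple graphs are in [2, 3]. For $F=\emptyset$, Fu, Qin and Wang [7] proved rapid mixing for all degree sequences. Their theorem does not bound $\partial^{++}$, which can be exponentially large [10].

**New results.**

**Theorem 1.** If $\mathcal D$ is fully graphic, then $N(d+e_p+e_q)\le 7\cdot10^6\,(nm)^2N(d)$ for all $d\in\mathcal D$, $p\in U$ and $q\in W$. Hence
$$\partial^{++}(d)\le 7\cdot10^6\,(nm)^3 .$$

Define the *deficiency* $\operatorname{def}(\mathcal D)$ as the least $k$ such that, for every $d\in\mathcal D$, some graph with degrees at most $d$ has at least $\Sigma-k$ edges. The fully graphic regions are those of deficiency 0.

**Theorem 2.** If $\operatorname{def}(\mathcal D)\le k$, then $\partial^{++}(d)\le (nm)^6e^{16\sqrt k}$ for every graphic $d\in\mathcal D$.

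**Theorem 3.** Let $r\ge2$ and $h\ge0$ be integers.

(a) Let $n=m=2r+h$, and let $F$ be empty or a perfect matching. Some region of deficiency at most $h(h-1)$ contains a graphic $d$ with $\partial^{++}(d)\ge2^{h-9}r^6$.

(b) Let $n=3r$, $m=4$ and $F=\emptyset$. Some fully graphic region contains a $d$ with $\partial^{++}(d)\ge r^2(r-1)/2$.

**Corollary 4.**

1. For $n=m$, the maximum of $\partial^{++}$ over fully graphic regions is $\Theta(n^6)$, both for bipartite graphs and for digraphs.
2. If a bound $O(n^am^b)$ holds on all fully graphic regions with $n\ge m$, then $a\ge3$ and $a+b\ge6$. Thus $(nm)^3$ is the best monomial bound.
3. Let $\kappa\ge 0$ be nondecreasing. The union of all regions of deficiency at most $\kappa(n+m)$ is P-stable if and only if $\kappa(x)=O(\log^2x)$.

The constants are not optimized. I do not determine the exact order for every ratio $n/m$, nor the best polynomial factor in Theorem 2.

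The proof in [1] follows Jerrum, McKay and Sinclair [5]: it finds one short alternating path in each perturbed graph and pays for recording its vertices. For Theorem 1 we instead use ratios of realization counts as a distance between vertices. If $p$ is too far from $q$, level sets of this distance contradict full graphicality.

## 2. Cuts and orientations

For integers $0\le s\le n$ and $0\le t\le m$ put
$$g_1(s)=s\gamma_1,\quad g_2(s)=\Sigma-(n-s)\gamma_2,\quad h_1(t)=t\delta_1,\quad h_2(t)=\Sigma-(m-t)\delta_2,$$
$$\psi_{ij}(s,t)=\Sigma+1+st-\min(s,t,f)-g_i(s)-h_j(t),\qquad \psi=\max_{i,j}\psi_{ij}.$$
With constants $C_1,C_2$ independent of $s,t$, we have
$$\begin{aligned}
\psi_{11}&=C_1+(\delta_1-s)(\gamma_1-t)-\min(s,t,f),\\
\psi_{22}&=C_2+(s-\delta_2)(t-\gamma_2)-\min(s,t,f),\\
\psi_{12}&=1+(m-t)\delta_2-s(\gamma_1-t)-\min(s,t,f).
\end{aligned}\tag{1}$$
In particular,
$$t\le\gamma_1\ \text{ and }\ \psi_{12}(s,t)\ge1\quad\Longrightarrow\quad t=\gamma_1\ \text{ or }\ s\le m\delta_2. \tag{2}$$

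The next lemma is a quantitative form of the extremal-sequence criterion in [1, Section 3].

**Lemma 5.** $\operatorname{def}(\mathcal D)=1-\min_{s,t}\psi(s,t)$.

*Proof.* By the max-flow min-cut theorem, the largest number of edges in a graph with degrees at most $d$ is
$$\min_{S\subseteq U,\ T\subseteq W}\big(|S||T|-|F\cap(S\times T)|+2\Sigma-d(S)-d(T)\big).$$
Let $|S|=s$ and $|T|=t$. The maxima of $d(S)$ and $d(T)$ over $\mathcal D$ are $\min_i g_i(s)$ and $\min_jh_j(t)$, and they are attained simultaneously. The maximum of $|F\cap(S\times T)|$ over such sets is $\min(s,t,f)$. ∎

Let $\alpha$ be the largest $s\le n$ with $g_1(s)\le g_2(s)$, and let $\beta$ be the largest $t\le m$ with $h_1(t)\le h_2(t)$. The functions $g_2-g_1$ and $h_2-h_1$ are nonincreasing, and nonnegative at 0. So in a fully graphic region
$$\psi_{ij}(s,t)\ge1,\qquad\text{where } i=\begin{cases}1&s\le\alpha\\2&s>\alpha\end{cases}\quad\text{and}\quad j=\begin{cases}1&t\le\beta\\2&t>\beta.\end{cases}\tag{3}$$

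Fix $d\in\mathcal D$, $p\in U$ and $q\in W$. Let $\Omega$ be the set of graphs with degree sequence $d+e_p+e_q$. We may assume that $\Omega\neq\emptyset$. Probabilities refer to a uniformly random $G\in\Omega$, and $\Gamma(v)$ is the neighbourhood of $v$ in $G$.

We identify a graph with an orientation of the pairs outside $F$. An edge $uw$ is the arc $u\to w$, and a non-edge is the arc $w\to u$.

A *cut* is a pair $(S,T)$ with $S\subseteq U\setminus\{p\}$ and $T\subseteq W\setminus\{q\}$. We write $s=|S|$, $t=|T|$, $\bar S=U\setminus S$ and $\bar T=W\setminus T$. Let $K_1$ be the number of arcs from $T$ to $S$, and let $K_2$ be the number of arcs from $\bar S$ to $\bar T$. Put
$$P_1=\sum_{u\in S}(\gamma_1-d_u),\quad P_2=\sum_{u\in\bar S}(d_u-\gamma_2),\quad Q_1=\sum_{w\in T}(\delta_1-d_w),\quad Q_2=\sum_{w\in \bar T}(d_w-\delta_2).$$
Counting edges gives
$$K_1+K_2=\Sigma+1+st-|F\cap(S\times T)|-d(S)-d(T).$$
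Since $P_i=g_i(s)-d(S)$ and $Q_j=h_j(t)-d(T)$, every $G\in\Omega$ satisfies
$$\psi_{ij}(s,t)\le K_1+K_2-P_i-Q_j. \tag{4}$$

Let $Z(\mathbf b)$ be the number of orientations with out-degree vector $\mathbf b$, and let $\mathbf a$ be the out-degree vector of the members of $\Omega$. Define
$$R(x,y)=\frac{Z(\mathbf a-e_x+e_y)}{Z(\mathbf a)},\qquad \lambda_v=R(p,v),\qquad \mu_v=R(v,q),$$
$$\rho=R(p,q)=\frac{N(d)}{N(d+e_p+e_q)}.$$
Reversing a fixed directed path is injective. Therefore
$$\Pr(\text{a given path from $x$ to $y$ is present})\le R(x,y). \tag{5}$$

Every statement has a *mirror*, obtained by exchanging rows with columns. This reverses all arcs. It exchanges $p,n,\gamma,S,P,\alpha,\lambda,\psi_{12}$ with $q,m,\delta,T,Q,\beta,\mu,\psi_{21}$, and it preserves $K_1$ and $K_2$.

## 3. Counting lemmas

This section does not use full graphicality. The first lemma uses the alternating-path exchange for matchings, as in Jerrum, Sinclair and Vigoda [8]. It is related to the 2-Rayleigh inequality of Brändén and Huh [9].

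**Lemma 6.** $R(x,y)R(y,z)\le2R(x,z)$ for all vertices $x,y,z$.

*Proof.* We may assume that $x\ne y$, that $y\ne z$, and that the left side is positive. Then $a_x,a_y\ge1$.

Give each vertex a supply of labelled slots, each adjacent to all non-forbidden pairs containing that vertex. A set of slots has *type* $\mathbf b$ if it contains $b_v$ slots of each vertex $v$. Such a set has $M(\mathbf b)=Z(\mathbf b)\prod_v b_v!$ perfect matchings to the set of non-forbidden pairs.

Take a set $X$ of type $\mathbf a-e_x-e_y$ and four further distinct slots $x_1,y_1,y_2,z_1$ of $x,y,y,z$. Superimpose a perfect matching of $X\cup\{y_1,y_2\}$ and one of $X\cup\{x_1,z_1\}$. The alternating path starting at $x_1$ ends at a slot, so it has even length and ends at some $y_i$. Exchanging the two matchings along it gives matchings of $X\cup\{x_1,y_{3-i}\}$ and $X\cup\{y_i,z_1\}$. For each $i$ this map is injective. Hence
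$$M(\mathbf a-e_x+e_y)\,M(\mathbf a-e_y+e_z)\le2M(\mathbf a)\,M(\mathbf a-e_x+e_z).$$
The product of factorials on the left is at least that on the right, and the lemma follows. ∎

For distinct $x,y$ in the same class, let $\ell(x,y)$ be the number of directed paths of length two from $x$ to $y$. Put
$$\theta(x,y)=\frac{\ell(x,y)}{\ell(y,x)+1}.$$

**Lemma 7.** For a column $w\ne q$, a row $u$ and a row $i\ne u$,
$$\mathbb E\big[\mathbf 1_{u\to w}\,\theta(w,q)\big]\le\mu_u,\qquad \mathbb E\big[\mathbf 1_{w\to u}\,\theta(u,i)\,\mathbf 1_{i\to q}\big]\le\mu_w .$$

*Proof.* Let $(x,y)$ be $(w,q)$ in the first case and $(u,i)$ in the second. Take $G\in\Omega$ containing the indicated arcs, and reverse one of its $\ell(x,y)$ two-step paths from $x$ to $y$. The result $G'$ still contains the indicated arcs, and $\ell_{G'}(y,x)=\ell_G(y,x)+1$.

Each $G'$ arises in at most $\ell_{G'}(y,x)$ ways. So the sum of $\theta(x,y)$ over these $G$ is at most the number of possible $G'$. Reversing the indicated arcs maps the $G'$ injectively to orientations with out-degree vector $\mathbf a-e_u+e_q$ in the first case, and $\mathbf a-e_w+e_q$ in the second. ∎

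**Lemma 8.** Let $X\subseteq U$. With probability at least $1-2m\mu(X)$, every column $w$ has at most $(d_w-d_q)_+$ neighbours in $X$.

*Proof.* For $w=q$ the assertion is $\Gamma(q)\cap X=\emptyset$. By (5) this fails with probability at most $\mu(X)$.

Suppose it holds, and let $w\ne q$. Put $j=|\Gamma(w)\cap X|$, $y=(d_w-d_q)_+$ and $\ell=\ell(w,q)$. Since $w$ lies in at most one forbidden pair, $|\Gamma(q)\setminus\Gamma(w)|\le\ell+1$. Hence
$$\max(j,\ell(q,w))\le|\Gamma(w)\setminus\Gamma(q)|=|\Gamma(q)\setminus\Gamma(w)|+d_w-d_q-1\le\ell+y .$$
If $j>y$, then $\ell\ge1$ and $j\ell\ge\ell+y$, so $j\,\theta(w,q)\ge\frac12$. By Lemma 7 and Markov's inequality, this has probability at most $2\mu(X)$. Now take a union bound over the columns. ∎

Let $w$ be a column with $d_w=\delta_1$. Apply Lemma 8 with $w$ in place of $q$ and with $X=\{p\}$. The event in the lemma is impossible, because $p$ has a neighbour. Thus $N(d+e_p+e_w)\le2mN(d)$, which is also trivially true if the left side is zero. Dividing by $N(d+e_p+e_q)$ gives
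$$d_w=\delta_1\quad\Longrightarrow\quad \mu_w\le2m\rho . \tag{6}$$

From now on, let $\varepsilon=1/120$ and $\nu=n\min(n,m)$. In mirror statements $\nu$ becomes $m\min(n,m)$.

**Lemma 9.** Let $(S,T)$ be a cut with $m\mu(\bar S)\le\varepsilon$.

(a) We have $s>\delta_2$ and $\Pr(K_2>Q_2)\le2\varepsilon$. For $0\le j\le t$,
$$\psi_{12}(s,t-j)\le5(s-\delta_2)\,n\mu(T)-j(s-\delta_2-1).$$

If also $n\mu(T)\le\varepsilon$, then $t\le\gamma_1$ and the following hold.

(b) If $s=\delta_2+1$, then $\Pr(K_1>0)\le3\varepsilon$. If $t=\gamma_1$, then $\Pr(K_2>0)\le4\varepsilon$.

(c) If $t=\gamma_1$ or $s\le m(\delta_2+1)$, then $\psi_{12}(s,t)\le5\nu\mu(T)$, and
$$\Pr(K_1-P_1\ge\xi)\le3\varepsilon+4\nu\mu(T)/\xi\qquad\text{for all }\xi>0.$$

*Proof.* Let $\mathcal E_0$ be the event of Lemma 8 for $X=\bar S$. It has probability at least $1-2\varepsilon$. On $\mathcal E_0$ we have $K_2\le Q_2$ and $\Gamma(q)\subseteq S$. In particular $s\ge d_q+1>\delta_2$.

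Let $k_u$ be the number of arcs from $T$ to the row $u$. We claim that on $\mathcal E_0$, for $i\in\Gamma(q)$ and $u\in S\setminus\Gamma(q)$,
$$k_u\le k_i+(\gamma_1-d_u)+3k_u\theta(u,i). \tag{7}$$
Put $x=\gamma_1-d_u$ and $\ell=\ell(u,i)$. Let $\chi=1$ if $i$ has an $F$-partner that is adjacent to $u$, and let $\chi=0$ otherwise. Then $|\Gamma(u)\setminus\Gamma(i)|=\ell+\chi$. Since $i\ne p$, it follows that
$$|\Gamma(i)\setminus\Gamma(u)|\le\ell+\chi+x .$$
The set on the left contains $q$. It also contains every $w\in T$ with $w\to u$, unless $w\to i$ or $w$ is the partner of $i$. The last exception requires $\chi=0$. So the set has at least $k_u-k_i+\chi$ elements, and therefore $\ell\ge z:=k_u-k_i-x$. Also $\ell(i,u)\le\ell+x+1$. If $z\ge1$, then
$$\theta(u,i)\ge\frac{\ell}{\ell+x+2}\ge\frac z{k_u+2}\ge\frac z{3k_u}.$$
This proves (7), which is trivial for $z\le0$.

Sum (7) over $u\in S\setminus\Gamma(q)$, average over $i\in\Gamma(q)$, and add $\sum_{i\in\Gamma(q)}k_i$. On $\mathcal E_0$ we obtain, using (4),
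$$\psi_{12}(s,t)\le K_1-P_1\le\frac1{\delta_2+1}\sum_{i\in U}Y_i,\qquad Y_i=\mathbf 1_{i\to q}\Big(sk_i+3\sum_{u\in S\setminus\{i\}}k_u\theta(u,i)\Big). \tag{8}$$
By (5) and Lemma 7, $\mathbb EY_i\le4s\mu(T)$. Since $s/(\delta_2+1)\le s-\delta_2$ and $\Pr(\mathcal E_0)\ge4/5$, taking expectations proves (a) for $j=0$. By (1), lowering $t$ by one lowers $\psi_{12}$ by at least $s-\delta_2-1$. This proves (a).

Now assume $n\mu(T)\le\varepsilon$. Let $\mathcal E$ be the event that $\mathcal E_0$ holds and $k_i=0$ for all $i\in\Gamma(q)$. By (5), $\Pr(\mathcal E)\ge1-3\varepsilon$. On $\mathcal E$, each $i\in\Gamma(q)$ is adjacent to $q$ and to all of $T$ except possibly its partner. Hence $t\le\gamma_1$. If $t=\gamma_1$, then on $\mathcal E$
$$\text{each }i\in\Gamma(q)\text{ has an $F$-partner in $T$, and $q$ is its only neighbour in }\bar T. \tag{9}$$

(b) If $s=\delta_2+1$, then on $\mathcal E$ we have $S=\Gamma(q)$, so $K_1=0$.

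Suppose that $t=\gamma_1$, that $\mathcal E$ holds, and that $u\to w$ with $u\in\bar S$ and $w\in\bar T$. Then $w\ne q$. Choose $i\in\Gamma(q)$. By (9), $u\to w\to i\to q$ is a path. After we reverse it, $w$ is the only neighbour of $i$ in $\bar T$. So $G$ is determined by the resulting graph together with $u$ and $i$. There are at most $f\le m$ choices for $i$. Thus $\Pr(\mathcal E,\ K_2>0)\le m\mu(\bar S)\le\varepsilon$.

(c) We claim that $\mathbb E[\mathbf 1_{\mathcal E}(K_1-P_1)_+]\le4\nu\mu(T)$, which implies both assertions. If $s\le m(\delta_2+1)$, the claim follows from (8), because $s/(\delta_2+1)\le\min(n,m)$. If $t=\gamma_1$, then by (9) only the $f\le\min(n,m)$ rows covered by $F$ contribute to (8) on $\mathcal E$. Each has $\mathbb EY_i\le4n\mu(T)$, so the claim follows again. ∎

## 4. Proof of Theorem 1

Let $\mathcal D$ be fully graphic, and put $\tau=\varepsilon/(nm)$. Since $4/\varepsilon^3<7\cdot10^6$, it suffices to derive a contradiction from
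$$\rho\le\frac{\varepsilon\tau^2}4=\frac{\varepsilon^3}{4n^2m^2}.$$

Define
$$A=\{v:\lambda_v>\tau\},\qquad B=\{v:\mu_v>\tau\}.$$
Lemma 6 gives $\lambda_v\mu_v\le2\rho$, so $A$ and $B$ are disjoint. Put $\omega_v=\tau/\lambda_v$ on $A$ and $\omega_v=\tau/\mu_v$ on $B$. Then $0<\omega_v<1$. By (5) and Lemma 6,
$$\Pr(v\to v')\le\frac{4\rho}{\lambda_v\mu_{v'}}\le\varepsilon\,\omega_v\omega_{v'}\quad\text{and}\quad \mu_v\le\tau\omega_v\qquad(v\in A,\ v'\in B). \tag{10}$$

For $X\subseteq A$ or $X\subseteq B$, let $X^\circ$ consist of the $\lfloor\omega(X)\rfloor$ vertices of $X$ with the largest weights $\omega_v$. These have the smallest values of $1/\omega_v$, and the weights lie in $[0,1]$. Hence
$$\sum_{v\in X^\circ}\frac1{\omega_v}\le\sum_{v\in X}\omega_v\cdot\frac1{\omega_v}=|X|. \tag{11}$$
Define chains $S^-\subseteq S'\subseteq S\subseteq S^+$ and $T^-\subseteq T'\subseteq T\subseteq T^+$ by
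$$S'=U\cap B,\qquad S=U\setminus A,\qquad S^-=S'\setminus (S')^\circ,\qquad S^+=S\cup(U\cap A)^\circ,$$
$$T'=W\cap A,\qquad T=W\setminus B,\qquad T^-=T'\setminus (T')^\circ,\qquad T^+=T\cup(W\cap B)^\circ .$$
Lower-case letters denote their sizes. By (11), each of
$$m\mu(U\setminus S^-),\qquad n\mu(T^+),\qquad n\lambda(W\setminus T^-),\qquad m\lambda(S^+)$$
is at most $nm\tau=\varepsilon$. As $\lambda_p=\mu_q=1$, we have $p\notin S^+$ and $q\notin T^+$. So every pair of sets between $(S^-,T^-)$ and $(S^+,T^+)$ is a cut satisfying both smallness hypotheses of Lemma 9 and of its mirror. In particular,
$$\delta_2<s^-\le s^+\le\delta_1,\qquad\gamma_2<t^-\le t^+\le\gamma_1 .$$

We use the following form of Markov's inequality twice. Let $0\le x\le b$ and $0\le y\le c$ be integers with $b,c\ge1$. Then $(x+2)(y+2)\le5\max(xc,yb)+4$. So for a nonnegative integer random variable $K$,
$$\mathbb EK\le\varepsilon(x+2)(y+2)\quad\Longrightarrow\quad\Pr\big(K>\max(xc,yb)\big)\le5\varepsilon. \tag{12}$$

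**Step 1: $s^-\le\alpha$ or $t^-\le\beta$.**

Use the cut $(S',T')$. Put
$$x=s'-s^-,\qquad y=t'-t^-,\qquad b=s'-\delta_2-1\ge x,\qquad c=t'-\gamma_2-1\ge y.$$
By (10), $\mathbb EK_1\le\varepsilon(x+1)(y+1)$. Therefore $K_1\le\max(xc,yb)$ with probability at least $1-5\varepsilon$. This follows from (12) if $b,c\ge1$, and from Lemma 9(b) or its mirror otherwise. Also $K_2\le Q_2$ with probability at least $1-2\varepsilon$. So (4) gives $\psi_{22}(s',t')\le\max(xc,yb)$.

By (1), $\psi_{22}$ is nondecreasing in both variables on $[s^-,s']\times[t^-,t']$. Starting at $(s',t')$, lowering the first variable to $s^-$ decreases it by at least $xc$. Lowering instead the second variable to $t^-$ decreases it by at least $yb$. Hence $\psi_{22}(s^-,t^-)\le0$, and (3) gives the claim.

**Step 2: the following statement and its mirror both hold.**
$$\beta\ge t^+-1;\qquad\text{if }\beta<t,\text{ then }\nu\mu(T)\ge\tfrac15\text{ and }t^-\le t-2. \tag{13}$$

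By Step 1 and symmetry, assume $s^-\le\alpha$. Lemma 9(a) for $(S^-,T^+)$ with $j=1$ gives $\psi_{12}(s^-,t^+-1)\le5\varepsilon<1$. So $\beta\ge t^+-1$ by (3).

If $\beta<t$, then $\psi_{12}(s^-,t)\ge1$. By (2), Lemma 9(c) applies to $(S^-,T)$ and gives $\nu\mu(T)\ge1/5$. On the other hand, (10) gives
$$\nu\mu(T)\le nm\,\mu(T)\le\varepsilon\big(t-t'+\omega(T')\big)\le\varepsilon(t-t^-+1).$$
Hence $t^-\le t-2$, which proves (13).

Statement (13) implies $t^-\le\beta$. So the mirror argument applies as well.

In the remaining steps, $K_i,P_i,Q_i$ refer to the cut $(S,T)$. Put
$$b'=(\delta_1-\alpha)_+,\qquad c'=(\gamma_1-\beta)_+ .$$

**Step 3: if $\beta<t$, then $b'+1\le Q_1/4$. If $\alpha<s$, then $c'+1\le P_1/4$.**

We prove the first assertion. The second is its mirror.

Let $T_1=\{w\in T:d_w<\delta_1\}$, so that $|T_1|\le Q_1$. By (6), $\nu\mu(T\setminus T_1)\le2n^2m^2\rho\le\varepsilon$. Also $nm\mu_w\le\varepsilon$ for $w\in T$. So, whether or not $\beta<t$,
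$$\nu\mu(T)\le\varepsilon(Q_1+1). \tag{14}$$

Assume $\beta<t$. By (13) we have $\beta=t-1\ge t^-+1\ge\gamma_2+2$, and
$$nm\,\mu(T_1)\ge\tfrac15-\varepsilon\ge\tfrac16 .$$
Choose $Y$ with $T^-\subseteq Y\subseteq T$ and $|Y|=\beta$.

Fix $w\in T_1$. By (5) and Lemma 6, $\lambda_u\Pr(u\to w)\le2\lambda_w$ for every row $u$. So some $G\in\Omega$ has $\lambda(\Gamma(w))\le2n\lambda_w$. For this $G$, put $X=\Gamma(w)\setminus\{p\}$. Then $|X|\ge d_w-1$.

Let $j=\lceil20nm\lambda_w\rceil$. If $j\le|X|$, the mirror of Lemma 9(a) for the fixed cut $(X,Y)$ gives
$$\psi_{21}(|X|-j,\beta)\le10(\beta-\gamma_2)\,nm\lambda_w-j(\beta-\gamma_2-1)\le0 .$$
So $|X|-j\le\alpha$ by (3). This inequality is trivial if $j>|X|$. Since $\delta_1-d_w\ge1$, we get
$$b'+1\le(\delta_1-d_w)+3+20nm\lambda_w\le4(\delta_1-d_w)+20nm\lambda_w .$$
Multiply by $nm\mu_w$ and sum over $w\in T_1$. Using $nm\mu_w\le\varepsilon$ and $\lambda_w\mu_w\le2\rho$, we obtain
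$$\tfrac16(b'+1)\le4\varepsilon Q_1+40n^2m^2\rho\,|T_1|\le5\varepsilon Q_1 .$$
Since $30\varepsilon=1/4$, the claim follows.

**Step 4: the contradiction.**

Put $\sigma=\mathbf 1_{\alpha<s}$, $\sigma'=\mathbf 1_{\beta<t}$ and $\Delta=\max(\sigma P_1,\sigma'Q_1)$. We first show that
$$\Pr\big(K_1\le P_1+Q_1-\Delta/2\big)\ge1-11\varepsilon. \tag{15}$$
By symmetry, we may assume one of the following two cases.

- $\sigma'=1$ and $\Delta=Q_1$. Step 2 gives $s-1\le\alpha$, so $\psi_{12}(s-1,t)\ge1$. By (2), $t=\gamma_1$ or $s\le m\delta_2+1$.
- $\Delta=0$ and $n\le m$. Then $s\le m$.

In both cases Lemma 9(c) applies to $(S,T)$. Take $\xi=(Q_1+1)/2$ and use (14). With probability at least $1-11\varepsilon$, the integer $K_1-P_1$ is less than $\xi$, and so is at most $Q_1/2$. This proves (15).

Now put
$$b=\delta_1-s,\qquad c=\gamma_1-t,\qquad x=(s^+-s-1)_+\le b,\qquad y=(t^+-t-1)_+\le c .$$
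By (10), $\mathbb EK_2\le\varepsilon\,\omega(U\cap A)\,\omega(W\cap B)\le\varepsilon(x+2)(y+2)$. So, with probability at least $1-5\varepsilon$,
$$K_2\le\max(xc,yb)\le bc-(b-x)(c-y).$$
Again this follows from (12) if $b,c\ge1$, and from Lemma 9(b) or its mirror otherwise. Together with (15) and (4), it gives
$$\psi_{11}(s,t)\le bc-(b-x)(c-y)-\Delta/2. \tag{16}$$

Step 2 gives $\alpha\ge s^+-1$. So either $\sigma=0$ and $\alpha\ge s+x$, or $\sigma=1$, $x=0$ and $\alpha=s-1$. In both cases $0\le b'-\sigma\le b-x$. Similarly $0\le c'-\sigma'\le c-y$. Hence
$$b'c'\le(b-x)(c-y)+\sigma'b'+\sigma c' .$$

Let $s^*=\min(\alpha,\delta_1)\ge s-\sigma$ and $t^*=\min(\beta,\gamma_1)\ge t-\sigma'$. By (3), (1), (16) and Step 3,
$$\begin{aligned}1\le\psi_{11}(s^*,t^*)&\le\psi_{11}(s,t)-bc+b'c'+\sigma+\sigma'\\&\le-\Delta/2+\sigma'(b'+1)+\sigma(c'+1)\le0 .\end{aligned}$$
This contradiction proves Theorem 1. ∎

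## 5. Proof of Theorem 2

Let $\operatorname{def}(\mathcal D)\le k$, let $d\in\mathcal D$ be graphic, and let $G\in\Omega$. Consider the arcs of $G$ that are oriented differently in a fixed realization of $d$. They are balanced at every vertex, except for one extra out-arc at $p$ and one extra in-arc at $q$. So $G$ contains a directed path from $p$ to $q$.

Choose a shortest such path $v_0v_1\dots v_L$. Reversing it gives a realization $H$ of $d$. We will bound the number of $G$ that produce a given $H$.

Let $U_j$ and $W_j$ be the sets of rows and of columns $v$ that satisfy both $\operatorname{dist}(p,v)\ge j$ and $\operatorname{dist}(v,q)\ge j$ in $G$. Write $e(X,Y)$ for the number of edges of $G$ between $X$ and $Y$. Put
$$E=e(U_4,W_4),\qquad D=|U_6||W_6|-e(U_6,W_6).$$
The next lemma is a quantitative counterpart of the edge rearrangement in [1, Section 4].

**Lemma 10.** If $L\ge13$, then $\min(E,D)+1\le8k$.

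*Proof.* Put $r=|U_4|$, $r'=|W_4|$, $z=|U_5|$, $z'=|W_5|$ and $\bar E=rr'-E\ge D$. The path shows that $1\le z<r$, $1\le z'<r'$ and $E\ge1$.

Let $u\in U_4$. It is adjacent to all but at most one of the $d_p+1$ neighbours of $p$, and these lie outside $W_4$. Any $i\in\Gamma(q)$ differs from $p$. It is adjacent to all but at most one column of $\Gamma(u)\cup W_4$, and also to $q$, which is outside this set. Hence
$$d_u-\gamma_2\ge e(u,W_4),\qquad\gamma_1-d_u\ge r'-e(u,W_4). \tag{17}$$
The mirror inequalities hold on $W_4$.

Take $S_0\subseteq U_5$ and $T_0\subseteq W_5$, of any sizes $x\le z$ and $y\le z'$. Form the cut
$$S=S_0\cup\{u:\operatorname{dist}(u,q)\le3\},\qquad T=T_0\cup\{w:\operatorname{dist}(p,w)\le3\}.$$
Every arc from $T$ to $S$ goes from $T_0$ to $S_0$. Every arc from $\bar S$ to $\bar T$ goes from $U_4$ to $W_4$. Thus
$$K_1+K_2\le xy+E-e(S_0,W_4)-e(U_4,T_0).$$
By (17), $\min(P_1,P_2)\ge\min(xr',E)-e(S_0,W_4)$, and the mirror bound holds for $\min(Q_1,Q_2)$. Lemma 5 and (4) now give
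$$k-1\ge\min(xr',E)+\min(yr,E)-E-xy. \tag{18}$$

The rows in $U_4\setminus U_5$ are at distance exactly 4 from $p$. They have no neighbours in $W_6$ or in $W_4\setminus W_5$. Since $D\le z|W_6|$, this gives
$$\bar E\ge D+(r-z)(r'-z'),\qquad \bar E\ge D+(r-z)|W_6|\ge Dr/z .$$
If $E<z'r$, then $y=\lceil E/r\rceil$ is admissible, and $r'-y=\lfloor\bar E/r\rfloor\ge1$. In that case $r'-y\ge\bar E/(2r)$. Up to mirror symmetry, there are four cases.

- $E\ge zr'$ and $E\ge z'r$. Taking $(x,y)=(z,z')$ in (18) gives $k-1\ge\bar E-(r-z)(r'-z')\ge D$.
- $zr'\le E<z'r$. Taking $(z,\lceil E/r\rceil)$ gives $k-1\ge z\bar E/(2r)\ge D/2$.
- $r'\le E<\min(zr',z'r)$. Taking $(\lfloor E/r'\rfloor,\lceil E/r\rceil)$ gives $k-1\ge E\bar E/(4rr')\ge\min(E,\bar E)/8$.
- $E<\min(r,r')$. Taking $(1,1)$ gives $k\ge E\ge1$.

Each case implies the lemma. ∎

Suppose that $L=11+2h$ with $h\ge0$. Fix $H$ and the ten vertices $v_1,\dots,v_5,v_{L-5},\dots,v_{L-1}$. We claim that the remaining $2h$ interior vertices of the path can be chosen in at most $(16k)^{2h}/(h!)^4$ ways. This is clear for $h=0$, so let $h\ge1$.

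Restore the first five and the last five arcs of the path in $H$. The result differs from $G$ only on pairs inside $U_5\cup W_5$. So it has the same balls of radius at most 5 from $p$, and the same such balls to $q$. Thus the fixed data determine $U_4,W_4,U_6,W_6$.

Because the path was shortest, every arc of $H$ between two path vertices points from the later vertex to the earlier one. Consecutive path vertices are joined by an arc. So the order of the remaining vertices is determined by their set, which consists of $h$ rows of $U_6$ and $h$ columns of $W_6$.

In $H$, there are $E-1$ edges between $U_4$ and $W_4$, and $D+1$ nonadjacent pairs in $U_6\times W_6$. By Lemma 10, one of these two sets of pairs has size at most $8k$. Choose such a set using only the fixed data. Let the *weight* of a row be the number of pairs in this set that contain it.

- In the first case, the $i$-th remaining row $v_{4+2i}$ is adjacent in $H$ to $v_{3+2i}$, and to all but at most one of $v_5,v_7,\dots,v_{3+2i}$. Its weight is at least $\max(1,i-1)\ge i/2$.
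- In the second case, the $i$-th remaining row from the end is nonadjacent in $H$ to the $i$ remaining columns that follow it. Its weight is at least $i$.

So the weights of the $h$ remaining rows have product at least $h!/2^h$. The sum of the weight products over all $h$-sets of rows is at most $(8k)^h/h!$. Hence there are at most $(16k)^h/(h!)^2$ possible row sets. The same bound holds for columns, which proves the claim.

Finally,
$$\sum_{h\ge0}\frac{(16k)^{2h}}{(h!)^4}\le\Big(\sum_{h\ge0}\frac{(4\sqrt k)^h}{h!}\Big)^4=e^{16\sqrt k}.$$
Put $\pi=(n-1)(m-1)$. There are at most $\pi^i$ possible paths of length $2i+1$, and at most $\pi^5$ choices of the ten vertices. Since $H$ and the path determine $G$,
$$\frac{N(d+e_p+e_q)}{N(d)}\le\sum_{i=0}^4\pi^i+\pi^5e^{16\sqrt k}\le(nm)^5e^{16\sqrt k}.$$
Summing over $p$ and $q$ proves Theorem 2. ∎

## 6. Lower bounds

**Proof of Theorem 3(a).** Half-graphs are the standard source of instability (see [10]). We place one between two blocks that each carry a perfect matching.

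Let $U=A\cup\{u_1,\dots,u_h\}\cup B$ and $W=A'\cup\{w_1,\dots,w_h\}\cup B'$, where $A,B,A',B'$ now denote sets of size $r$. If $F$ is perfect, let it pair $A$ with $A'$, $B$ with $B'$, and $u_i$ with $w_i$. Order the vertices in groups:
$$A\cup B',\quad w_h,\ u_1,\ w_{h-1},\ u_2,\ \dots,\ w_1,\ u_h,\quad B\cup A'.$$
Direct every arc between different groups towards the earlier group. Let the edges inside each of the two end groups form a perfect matching. Let $d$ be the resulting degree sequence.

If $F=\emptyset$, the degrees are $1$ on $A\cup A'$, $r+i$ at $u_i$ and $w_i$, and $r+h+1$ on $B\cup B'$. If $F$ is perfect, subtract one on $B\cup B'$, and at $u_i,w_i$ for $2i>h$. Take the region containing $d$ with $\gamma_2=\delta_2=1$ and with $\gamma_1=\delta_1$ equal to the degree on $B$. Then $\gamma_1-d_{u_i}\le h+1-i$.

*The deficiency.* Order the rows as $B,u_h,\dots,u_1,A$. Order the columns correspondingly, with partners in the same positions. Let $S,T$ be initial segments of sizes $s,t$. Then $|F\cap(S\times T)|=\min(s,t,f)$. Since $d$ is graphic,
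$$\Sigma+st-\min(s,t,f)-d(S)-d(T)\ge0 .$$
If $S\subseteq B\cup\{u_2,\dots,u_h\}$, then $g_1(s)-d(S)\le\binom h2$. Otherwise $\bar S\subseteq A$ and $g_2(s)=d(S)$. The same holds for $T$. So $\psi\ge1-h(h-1)$, and by Lemma 5 the deficiency is at most $h(h-1)$.

*The realizations of $d$.* The number of arcs leaving an initial union of groups is determined by the out-degrees, and here it is zero. So all arcs between groups are forced, and $N(d)=(r!)^2$.

*The perturbed realizations.* Fix $p\in A$ and $q\in A'$. Choose $x\in B'$ and $y\in B$ that are not partners, in at least $r(r-1)$ ways. Choose indices $1\le i_1<\dots<i_j\le h-1$, with $j\ge0$, such that the path
$$x\to u_{i_1}\to w_{h-i_1}\to\dots\to u_{i_j}\to w_{h-i_j}\to y$$
uses no forbidden pair. It suffices that no index equals $h/2$ and no two consecutive indices sum to $h$.

There are at least $2^{h-4}$ such index sets. For $h\le4$, use the empty set. For $h\ge5$, use any set that contains $i=\lceil h/2\rceil-1$ but neither $i+1$ nor $i+2$.

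Orient this path forwards, and all other arcs between groups backwards. Inside the end groups, choose any graphs in which $p,x,y,q$ have degree 2 and all other vertices have degree 1. The result realizes $d+e_p+e_q$, and different choices give different graphs.

In one end group, there are $(r-1)\,(r-1)!$ choices in which the two vertices of degree 2 are adjacent, and $\frac14(r-1)(r-2)\,(r-1)!$ in which they are not. The total is $\frac14(r-1)(r+2)\,(r-1)!\ge\frac r4\,r!$. Summing over $p$ and $q$ gives
$$\partial^{++}(d)\ge r^2\cdot r(r-1)\cdot2^{h-4}\cdot(r/4)^2\ge2^{h-9}r^6 .\qquad∎$$

**Proof of Theorem 3(b).** Take $r$ rows of degree 3, $2r$ rows of degree 1, and column degrees $(2r,2r,r-1,1)$.

Each row of degree 3 needs a neighbour among the last two columns, whose degrees sum to $r$. So it has exactly one such neighbour, and the other rows have none. Hence $N(d)=r\binom{2r}r$.

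Use the region with row bounds $[1,3]$ and column bounds $[1,2r]$. For initial segments $S,T$ in order of decreasing degree, $d(S)=\min_ig_i(s)$ and $d(T)=\min_jh_j(t)$. As in part (a), Lemma 5 shows that the region is fully graphic.

Let $p$ be a row of degree 1 and let $q$ be the last column. Build realizations of $d+e_p+e_q$ as follows.

- Join $p$ and all rows of degree 3 to the first two columns.
- Join one other row of degree 1 to the third column. Split the remaining $2r-2$ evenly between the first two columns.
- Join two rows of degree 3 to $q$, and the other $r-2$ to the third column.

This gives
$$\frac{N(d+e_p+e_q)}{N(d)}\ge\frac{(2r-1)\binom{2r-2}{r-1}\binom r2}{r\binom{2r}r}=\frac{r(r-1)}4 .$$
Sum over the $2r$ choices of $p$. ∎

Both constructions satisfy the conventions $0<\gamma_2<\gamma_1<m$ and $0<\delta_2<\delta_1<n$ of [1].

**Proof of Corollary 4.** Part 1 follows from Theorem 1 and from Theorem 3(a) with $h\in\{0,1\}$. Part 2 follows from part 1 and Theorem 3(b).

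In part 3, sufficiency follows from Theorem 2. For necessity, apply Theorem 3(a) with $r=x$ and $h=\min(x,\lfloor\sqrt{\kappa(x)}\rfloor)$. Then $x\le n+m\le6x$, the deficiency is at most $\kappa(n+m)$, and $\partial^{++}(d)\ge2^{h-9}$. P-stability forces $h=O(\log x)$, and hence $\kappa(x)=O(\log^2x)$. ∎
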